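\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb{C}}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}

\title[Dual operator algebras]
{The parallelogram law and dual operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, building on work of Le Merdy, proved that the unital operator
algebras with an operator space predual are exactly the
$\sigma$-weakly closed unital algebras of Hilbert space operators.  We
give a short, self-contained proof.  The main point, the separate
weak*-continuity of the product, is obtained by applying the
parallelogram law to a $2\times 2$ matrix.  No multipliers, injective
envelopes, or extension and factorization theorems for completely
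bounded maps are used.  The argument also shows that the product is
separately weak*-continuous as soon as the unit ball of the
$2\times2$ matrices is weak*-closed.
\end{abstract}

\maketitle

\section{Introduction.}

This paper gives an elementary proof of the nonselfadjoint version of
Sakai's theorem.  Sakai \cite{Sak} showed that a $C^*$-algebra with a
predual can be represented as a von Neumann algebra.  For algebras
without an involution the matrix norms have to be taken into account,
and the corresponding result is the main theorem of \cite{B}.  By an
\emph{operator algebra} we mean a norm closed algebra of operators on
a Hilbert space, with its matrix norms, considered up to completely
isometric isomorphism.

\begin{theorem}[Blecher]\label{main}
Let $A$ be an operator algebra with an identity of norm $1$, and
suppose that $A=X^*$ completely isometrically for an operator space
$X$.  Then there are a Hilbert space $K$ and a unital completely
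isometric homomorphism $\rho:A\to B(K)$ which has $\sigma$-weakly
closed range and is a w*-w*-homeomorphism onto that range.
Conversely, every $\sigma$-weakly closed subspace of $B(K)$ is a dual
operator space.
\end{theorem}

We make three remarks on earlier work.  First, Le Merdy \cite{LM1}
had obtained this conclusion under the extra assumption that the
product is separately w*-continuous, and he gave a shorter proof in
\cite[Proposition 3.4 and Remark 3.5]{LM2}.  The issue in Theorem
\ref{main} is therefore to show that this continuity is automatic.

Second, the proofs of automatic continuity known to us all rest on
structure theory for operator spaces.  The original one \cite{B} uses
the matrix norm characterization of left multipliers due to Blecher,
Effros and Zarikian \cite{BEZ}.  Blecher and Labuschagne
\cite[\S5]{BL} use injective envelopes to extend Tomiyama's theorem on
conditional expectations, and apply the result to the canonical
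projection $A^{**}\to A$.  Blecher and Magajna \cite[\S4]{BM1} use the
rigidity of the injective envelope, together with its second dual, to
prove that all left multipliers of a dual operator space are
w*-continuous.  Their theorem also covers algebras without identity,
which our argument does not.

Third, what is new here is Lemma \ref{key}, which replaces this theory
by an induction on one inequality between norms of vectors.  Small
matrices containing the identity have been used before to detect a
product, by Walter \cite{W} and by Blecher and Neal \cite{BN}.
Testing a contraction against a Pythagorean estimate is familiar from
proofs of Tomiyama's theorem (see \cite[\S3]{BM1}).  We have not,
however, found the argument of Lemma \ref{key} in the literature.

We prove the continuity of the product in \S2.  In \S3 we construct
$\rho$, so that Le Merdy's theorem need not be quoted.  The method of
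that section is his (see also \cite[\S2.7]{BLM}): dilate, and then
compress to a subspace which is semi-invariant in Sarason's sense.  We
only change it by working with scalar functionals, so that the GNS
construction takes the place of the factorization theorem for
completely bounded maps.  Section 4, which is not needed for Theorem
\ref{main}, records two by-products.

It remains to fix notation and to list the facts we assume.  An
identity $e$ of norm $1$ in $A\subset B(H)$ is an orthogonal
projection, so after restricting to $eH$ we may and do assume that
$1=I_H\in A$.  No relation is assumed between the $\sigma$-weak
topology of $B(H)$ and the w*-topology $\sigma(A,X)$ of $A$.  Preduals
are complete, and we identify $X$ with the norm closed subspace of
$A^*$ consisting of the w*-continuous functionals.  We write $\Ball$
for the closed unit ball, and $T^{(n)}$ for the entrywise action of a
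map $T$ on $n\times n$ matrices.  Spaces of matrices are given the
topology of entrywise convergence.

Let $S_n$ be the set of functionals of norm at most $1$ on $M_n(A)$
which have the form $\varphi(u)=\sum_{j,k}\varphi_{jk}(u_{jk})$ with
all $\varphi_{jk}\in X$.  By the definition of the operator space
dual, the norm of $u\in M_n(A)$ is the supremum of the norms of the
scalar matrices $[f_{pq}(u_{jk})]\in M_{nm}$, over all $m$ and all
$[f_{pq}]\in\Ball(M_m(X))$.  Pairing these scalar matrices with unit
vectors gives
\begin{equation}\label{norming}
\|u\|=\sup\{|\varphi(u)|:\varphi\in S_n\},\qquad u\in M_n(A).
\end{equation}
In particular $\Ball(M_n(A))$ is w*-closed.  The operator space
structure of $X$ will be used only through \eqref{norming}.

Besides the Hahn--Banach and Banach--Alaoglu theorems, we use three
textbook facts (see \cite{Con}).
\begin{itemize}
\item[(a)] (Krein--Smulian.)  A linear functional on a dual Banach
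space is w*-continuous if its restriction to the unit ball is.
\item[(b)] (Closed range theorem.)  If $R$ is a bounded map between
Banach spaces and $R^*$ is an isometry, then $R$ is onto and $R^*$ has
w*-closed range.
\item[(c)] (GNS.)  A functional $\psi$ on a unital $C^*$-algebra with
$\|\psi\|=\psi(1)=1$ is a vector state in some unital
$*$-representation.
\end{itemize}

\section{Continuity of the product}

The result of this section uses \eqref{norming} only for $n=2$.

\begin{theorem}\label{cont}
Let $A$ be a unital operator algebra which is the dual of a Banach
space $X$, and suppose that $\Ball(M_2(A))$ is w*-closed.  Then the
product of $A$ is separately w*-continuous.
\end{theorem}

\begin{lemma}\label{key}
Let $A$ be a subalgebra of $B(H)$ containing $1=I_H$, equipped with a
vector space topology for which $\Ball(M_2(A))$ is closed.  Let
$a\in\Ball(A)$ and $y\in A$, and let $(x_i)$ be a net in $\Ball(A)$
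with $x_i\to0$.  If $x_ia\to y$, or if $ax_i\to y$, then $y=0$.
\end{lemma}

\begin{proof}
Suppose that $x_ia\to y$.  It suffices to show that for every integer
$n\geq0$,
\begin{equation}\label{ind}
n\|y\xi\|^2+2\|a\xi\|^2\leq 2\|\xi\|^2,\qquad \xi\in H .
\end{equation}
This holds for $n=0$.  Assume it for some $n$, put $s=\sqrt{n+1}$, and
consider in $M_2(A)$ the convergent net
\begin{equation}\label{matrix}
u_i=\begin{bmatrix}(ny+x_ia)/s&-x_i/s\\ a&1\end{bmatrix}
\;\longrightarrow\;
u=\begin{bmatrix}sy&0\\ a&1\end{bmatrix}.
\end{equation}
For $\xi,\eta\in H$ we use, in turn, the Cauchy--Schwarz inequality
$\|n\alpha+\beta\|^2\leq(n+1)(n\|\alpha\|^2+\|\beta\|^2)$, the
parallelogram law, and \eqref{ind}:
\begin{align*}
\|u_i(\xi,\eta)\|^2
&=\tfrac{1}{n+1}\|ny\xi+x_i(a\xi-\eta)\|^2+\|a\xi+\eta\|^2\\
&\leq n\|y\xi\|^2+\|a\xi-\eta\|^2+\|a\xi+\eta\|^2\\
&= n\|y\xi\|^2+2\|a\xi\|^2+2\|\eta\|^2\\
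&\leq 2\|\xi\|^2+2\|\eta\|^2 .
\end{align*}
Thus $\|u_i\|\leq\sqrt2$, and so $\|u\|\leq\sqrt2$.  Since
$u(\xi,a\xi)=(sy\xi,2a\xi)$, we obtain
$$(n+1)\|y\xi\|^2+4\|a\xi\|^2\leq 2\|\xi\|^2+2\|a\xi\|^2 ,$$
which is \eqref{ind} for $n+1$.

If instead $ax_i\to y$, apply the case just proved to the algebra
$\{x^*:x\in A\}$, with the topology carried over by the involution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
Let $a\in\Ball(A)$, and let $x_i\to x$ weak* in $\Ball(A)$.  Then
$z_i=(x_i-x)/2$ is a w*-null net in $\Ball(A)$.  The net $(z_ia)$ lies
in the w*-compact set $\Ball(A)$, and by Lemma \ref{key} each of its
convergent subnets has limit $0$.  Hence $x_ia\to xa$ weak*.  By (a),
the functional $x\mapsto f(xa)$ is w*-continuous on $A$ for every
$f\in X$.  The same argument applies to $x\mapsto f(ax)$.
\end{proof}

\section{Representing a dual operator algebra}

Now let $A\subset B(H)$ and $X$ be as in Theorem \ref{main}.  By
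Theorem \ref{cont}, if $f\in X$ and $b,c\in A$, then the functional
$a\mapsto f(bac)$ belongs to $X$.  We attach a representation of $A$
to each $\varphi\in S_n$.  The first lemma is standard; we include the
proof, which is Paulsen's off-diagonal device \cite[Chapter 8]{P} in
the scalar case.

\begin{lemma}\label{gns}
If $\varphi\in S_n$, then there are a unital $*$-representation
$\pi:B(H)\to B(L)$ and vectors $\xi,\eta\in L^n$ with
$\|\xi\|\|\eta\|\leq1$, such that
$\varphi(u)=\langle\pi^{(n)}(u)\xi,\eta\rangle$ for all $u\in M_n(A)$.
\end{lemma}

\begin{proof}
On the subspace of $M_{2n}(B(H))$ consisting of the matrices
$$v=\begin{bmatrix}\lambda I&u\\0&\lambda I\end{bmatrix},
\qquad\lambda\in\Co,\ u\in M_n(A),$$
define $\psi(v)=\lambda+\frac12\varphi(u)$.  For unit vectors
$\alpha,\beta\in H^n$ and $\gamma=(\alpha,\beta)/\sqrt2$, we have
$\langle v\gamma,\gamma\rangle=\lambda+\frac12\langle
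u\beta,\alpha\rangle$.  Hence
$\|v\|\geq|\lambda|+\frac12\|u\|\geq|\psi(v)|$.  By Hahn--Banach and
(c), $\psi$ extends to a vector state in a unital $*$-representation
of $M_{2n}(B(H))$.  Using the matrix units, we may write this
representation as $\pi^{(2n)}$ acting on $L^n\oplus L^n$.  If
$(\eta,\zeta)$ is the unit vector giving the state, then
$\frac12\varphi(u)=\langle\pi^{(n)}(u)\zeta,\eta\rangle$ and
$2\|\zeta\|\|\eta\|\leq1$.  Take $\xi=2\zeta$.
\end{proof}

\begin{lemma}\label{comp}
If $\varphi\in S_n$, then there is a unital completely contractive
homomorphism $\rho_\varphi:A\to B(K_\varphi)$ such that
\begin{itemize}
\item[(i)] $\langle\rho_\varphi(\cdot)\zeta,\zeta'\rangle\in X$ for
all $\zeta,\zeta'\in K_\varphi$, and
\item[(ii)] $|\varphi(u)|\leq\|\rho_\varphi^{(n)}(u)\|$ for all
$u\in M_n(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\pi$, $\xi=(\xi_k)$ and $\eta=(\eta_j)$ from Lemma \ref{gns}, so
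that $\varphi_{jk}=\langle\pi(\cdot)\xi_k,\eta_j\rangle$.  Let $F$ be
the closed span of the vectors $\pi(b)^*\eta_j$ with $b\in A$, and let
$P$ be the orthogonal projection onto $F$.  For $a\in A$ the space $F$
is invariant under $\pi(a)^*$, so $P\pi(a)P=P\pi(a)$.  Let
$K_\varphi\subset F$ be the closed span of the vectors $P\pi(c)\xi_k$
with $c\in A$, and put $\rho_\varphi(a)=P\pi(a)|_{K_\varphi}$.  Then
$$\rho_\varphi(a)P\pi(c)\xi_k=P\pi(ac)\xi_k .$$
So $\rho_\varphi$ is a unital homomorphism into $B(K_\varphi)$.  It is
completely contractive, being a compression of $\pi$.  Moreover
\begin{equation}\label{coef}
\langle\rho_\varphi(a)P\pi(c)\xi_k,\,\pi(b)^*\eta_j\rangle
=\varphi_{jk}(bac),
\end{equation}
and as a function of $a$ this belongs to $X$.  Since $X$ is a norm
closed subspace of $A^*$, it follows that
$\langle\rho_\varphi(\cdot)\zeta,\zeta'\rangle\in X$ for all
$\zeta\in K_\varphi$ and $\zeta'\in F$.  This gives (i).  Taking
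$b=c=1$ in \eqref{coef} gives
$\varphi(u)=\langle\rho_\varphi^{(n)}(u)(P\xi_k)_k,\eta\rangle$, and
(ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho:A\to B(K)$ be the direct sum of the $\rho_\varphi$, over all
$n$ and all $\varphi\in S_n$.  This is a unital completely contractive
homomorphism, and it is completely isometric by \eqref{norming} and
Lemma \ref{comp}(ii).

The vector functionals whose two vectors each lie in some summand
$K_\varphi$ span a norm dense subspace of the predual $B(K)_*$.  By
Lemma \ref{comp}(i), the contraction $R:\omega\mapsto\omega\circ\rho$
therefore maps $B(K)_*$ into $X$.  Thus $\rho=R^*$ is w*-continuous.
By (b), $\rho(A)$ is $\sigma$-weakly closed and $R$ is onto.  The
latter says that each $f\circ\rho^{-1}$ with $f\in X$ is
$\sigma$-weakly continuous on $\rho(A)$.  So $\rho^{-1}$ is
w*-continuous too.

The converse is well known.  A $\sigma$-weakly closed subspace $B$ of
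$B(K)$ is the Banach space dual of the space $Y=B(K)_*/B_\perp$ of its
$\sigma$-weakly continuous functionals.  Give $Y$ the matrix norms it
inherits from the operator space $B^*$.  The norm of $u\in M_n(B)$ as
an element of $M_n(Y^*)$ is then the supremum of $\|f^{(n)}(u)\|$ over
all $\sigma$-weakly continuous complete contractions $f:B\to M_m$.
This is at most $\|u\|$, and compressions to finite dimensional
subspaces of $K$ show that it equals $\|u\|$.
\end{proof}

\section{Two consequences for $2\times2$ matrices}

Since Lemma \ref{key} involves only $M_2(A)$, it gives some
information when the predual is merely a Banach space.

\begin{corollary}\label{two}
Under the hypotheses of Theorem \ref{cont}, there is a unital
completely contractive homomorphism $\rho$ of $A$ onto a
$\sigma$-weakly closed operator algebra, such that $\rho$ is a
w*-w*-homeomorphism and $\rho^{(2)}$ is an isometry.
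\end{corollary}

\begin{proof}
By the bipolar theorem, \eqref{norming} holds for $n=2$.  The
construction of \S3 then applies without change, and shows that
$\rho^{(2)}$, and hence $\rho$, is an isometry.
\end{proof}

The same matrix proves the conditional expectation theorem of
\cite[Proposition 5.1]{BL}, with complete contractivity weakened to
$2$-contractivity.

\begin{corollary}\label{exp}
Let $B$ be a unital operator algebra, and let $Q$ be a linear
projection of $B$ onto a subalgebra $A$ containing $1$.  If $Q^{(2)}$
is contractive, then $Q(ba)=Q(b)a$ and $Q(ab)=aQ(b)$ for all $a\in A$
and $b\in B$.
\end{corollary}

\begin{proof}
Let $a\in\Ball(A)$ and $x\in\Ball(\ker Q)$, and put $y=Q(xa)$.  If
$x_i$ is replaced by $x$ in \eqref{matrix}, then $Q^{(2)}$ maps the
first matrix there to the second.  So the induction in Lemma \ref{key}
goes through, with $Q^{(2)}$ in place of the limit, and $y=0$.  Taking
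$x$ to be a positive multiple of $b-Q(b)$ gives $Q(ba)=Q(b)a$.  The
other identity follows by passing to adjoints.
\end{proof}

The size $2$ cannot be lowered to $1$ in Theorem \ref{cont} or in
either corollary.  Blecher and Magajna \cite[\S3]{BM2} constructed a
unital operator algebra with a Banach space predual whose product is
not separately w*-continuous, and also a unital contractive projection
onto a subalgebra which is not a module map.

\end{document}
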